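\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{col}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\DS}{\Delta_{\mathbb S^2}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bC}{\mathbf C}
\newcommand{\sT}{\mathsf T}
\newcommand{\ow}{\overline w}
\newcommand{\uw}{\underline w}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Best constant for the Boltzmann operator]{The best constant and the exact domain\\ for the non-cutoff Boltzmann collision operator}
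\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the operator $h\mapsto Q(g,h)$ without angular cutoff, for all $\gamma>-3$ and $0<s<1$. The main results are the following.

\noindent$\bullet$ For $g\ge0$ we determine, up to a factor independent of $g$, the best constant in L.-B. He's upper bound in weighted Sobolev spaces. Its main term is the supremum of $\jb v^{-\gamma-2s}(|\cdot|^{\gamma+2s}*g)$. For inverse power laws the formula covers every splitting of the derivatives and of the weights.

\noindent$\bullet$ We identify the exact anisotropic spaces. Besides $-\Delta$ and the Laplace--Beltrami operator, they involve the generator of dilations. In these spaces the upper bound and the coercivity estimate match, with no loss of weight.

\noindent$\bullet$ For large $\lambda$, the operator $\lambda\jb v^\gamma-Q(g,\cdot)$ is an isomorphism along the whole scale. In particular we obtain the domain of $Q(g,\cdot)$ in weighted $L^2$ spaces.
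\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Boltzmann collision operator is
\[
Q(g,h)(v)=\int_{\R^3}\int_{\Sp}|v-v_*|^\gamma\,\mathsf b(\cos\theta)\big(g(v_*')h(v')-g(v_*)h(v)\big)\,d\sigma\,dv_*,
\]
where $v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma$ and $\theta$ is the angle between $\sigma$ and $v-v_*$. Our assumptions are:

\smallskip
{\bf (A1)} $\mathsf b$ is measurable, vanishes for $\theta>\pi/2$, and $\sin\theta\,\mathsf b(\cos\theta)$ is bounded above and below by positive multiples of $\theta^{-1-2s}$ on $(0,\pi/2]$, where $0<s<1$.

{\bf (A2)} $\gamma>-3$.
\smallskip

We write $\nu=\gamma+2s$, $z=v_*$ and $u=v-z$. Inverse power laws correspond to $\gamma+4s=1$. Throughout, $g$ is a signed Radon measure with $\int\jb z^\nu d|g|<\infty$, and for $h,f\in C_c^\infty(\R^3)$
\[
\jb{Q(g,h),f}=\int dg(z)\int dv\int_{\Sp}|u|^\gamma\mathsf b(\cos\theta)\,h\,(f'-f)\,d\sigma,
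\qquad f'=f(v').
\]
The azimuthal integration is performed first. For $g\geq0$, let $\cE_g(f)$ be the same integral with $|f'-f|^2$ in place of $h(f'-f)$.

\subsection{Motivation and short review}
Coercivity of $-Q(g,\cdot)$ in $H^s$ goes back to \cite{ADVW}. Upper bounds in weighted Sobolev spaces were proved in \cite{AMUXY1} for a regularized kinetic factor, and in \cite{AMUXY2} for $\nu>-3/2$ with restrictions on the indices and weights. He \cite[Theorem 1.1]{He} allowed the derivatives and the weights to be split freely. If
\begin{equation}\label{idx}
a,b\in[0,2s],\qquad a+b=2s,
\end{equation}
$w_1+w_2=\nu$, $\nu>-1$ and $\gamma\le2$, he proved
\begin{equation}\label{He}
|\jb{Q(g,h),f}|\ls\big(\|g\|_{L^1_k}+\|g\|_{L^2_{(-\nu)^+}}\big)\|h\|_{H^a_{w_1}}\|f\|_{H^b_{w_2}},
\end{equation}
with $k=\max\{|\nu|,\nu+(-w_1)^++(-w_2)^+\}$, and $k>0$ required when $\nu=0$. He also proved anisotropic bounds involving $\DS$. There the lower bound contains an error $-\eta\|f\|^2_{L^2_{\gamma/2+s}}$ and the upper bound has an additional weighted term. See \cite{LLX} for a recent use of these estimates.

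For $a=b=s$ and all $\gamma>-3$, Gressman and Strain \cite{GS} obtained an anisotropic upper bound under pointwise bounds on the potentials of $g$ of all orders between $\gamma$ and $\gamma+2s$. It contains the norm $L^2_{\gamma/2+s}$, which their lower bound does not control. Local bounds in $H^s\times H^s$ for general kernels are in \cite{IS}. More recently, Deng and Sakamoto \cite[Theorem 4.1]{DS} allowed $g$ in a weighted $H^{-s_1}$ space, for $a=b=s$, $0\le s_1\le s$ and $\nu-s_1>-3/2$. Dong, Guo and Ji \cite{DGJ} proved frequency-localized estimates in critical negative Sobolev spaces when $\gamma+4s=1$. Matching bounds are known for the linearized operator \cite{AHL,LMPX}.

To our knowledge two questions have remained open. For which $g$ is $Q(g,\cdot)$ bounded between the spaces in \eqref{He}, and with what norm? In which spaces do the upper and lower bounds for $Q(g,\cdot)$ coincide?

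\subsection{Notations and main results}
We write $\|\cdot\|$ for the $L^2$ norm, $W_w=\jb v^w$, $\|f\|_{H^a_w}=\|W_wf\|_{H^a}$, $\|g\|_{L^p_k}=\|W_kg\|_{L^p}$ (total variation if $p=1$), and $T_zf=f(z+\cdot)$. Unless stated otherwise, constants depend only on the kernel and on the indices. Given $w_1,w_2\in\R$, set
\begin{gather*}
\ell=w_1+w_2,\qquad \ow=\max(w_1,w_2),\qquad\uw=\min(w_1,w_2),\\
a_*=\tfrac32+\max(\nu,\tfrac\nu2),\qquad w_*=1+2s+\ell^+,\qquad\kappa=\gamma-1-\uw .
\end{gather*}
The main functional is
\[
\cN(g)=\big\|W_{-\nu}\,(|\cdot|^\nu*|g|)\big\|_{L^\infty}.
\]
Averaging over the unit ball gives $\|g\|_{L^1_\nu}\ls\cN(g)$, and the two are comparable when $\nu\ge0$. The next three functionals appear only for very uneven splittings.

\begin{itemize}
\item Let $V_g=|\cdot|^\gamma*g$. If $a<a_*$, put $\cM(g)=0$. Otherwise $\cM(g)$ is the norm of multiplication by $V_g$ from $H^a_{w_1}$ to $H^{-b}_{-w_2}$.
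\item If $\ow<w_*$, put $\cS(g)=\cT(g)=0$. Otherwise $\cT(g)=\int\jb z^\kappa d|g|$, with an extra factor $\log(1+\jb z)$ in the integrand when $\uw=-1-2s$, and
\[
\cS(g)=\|\Gamma\|_{L^2_{-\uw-2-2s}},\qquad \Gamma(y)=\int_{\{z:\ \dist(y,\Sigma_z)\le1\}}\jb z^\nu d|g|(z).
\]
Here $\Sigma_z$ is the hemisphere $\{y\cdot(y-z)=0,\ |y|\le|y-z|\}$ if $w_1>w_2$, and the disc $\{y\cdot z=0,\ |y|\le|z|\}$ if $w_1<w_2$.
\end{itemize}

\begin{thm}\label{T1}
Assume \eqref{idx} and $w_1+w_2=\nu$. Let $\bC(g)\in[0,\infty]$ be the best constant in
\[
|\jb{Q(g,h),f}|\le\bC(g)\|h\|_{H^a_{w_1}}\|f\|_{H^b_{w_2}},\qquad h,f\in C_c^\infty.
\]
\begin{enumerate}
\item For every $g$, $\ \bC(g)\ls\cN(g)+\cM(g)+\cT(g)$.
\item If $g\ge0$, then $\bC(g)\gtrsim\cN(g)+\cM(g)+\cS(g)$. Unless $w_*\le\ow\le\frac32$,
\[
\bC(g)\sim\cN(g)+\cM(g)+\cS(g).
\]
\end{enumerate}
In particular $\bC(g)\sim\cN(g)$ whenever $g\ge0$, $a<a_*$ and $\ow<w_*$.
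\end{thm}

\begin{rmk}
The excluded interval is empty if $2s+\nu^+>\frac12$. This holds for all inverse power laws. The inequality $a<a_*$ holds for all $a\le s$, and for all $a\le 2s$ if $\gamma>\min(-\frac32,2s-3)$. In general $\cM$ cannot be dropped: if $\nu\ge0$ and $a\ge a_*$, then $\cN(\delta_0)<\infty$ but $|v|^\gamma\notin H^{-b}_{\rm loc}$.
\end{rmk}

\begin{col}\label{C1}
Let $p\ge1$ and $p>p_*:=3/\big(3+\gamma+\min(2s,\frac32)\big)$. Then
\[
\bC(g)\ls\|g\|_{L^1_{|\nu|}}+\|g\|_{L^p_{-\nu}}+\cT(g).
\]
\end{col}

\begin{rmk}
Taking $p=2$ gives \eqref{He} for all $\nu>-\frac32$. For $\nu\le-\frac32$ the estimate \eqref{He} is false, since some compactly supported $0\le g\in L^2$ have $\cN(g)=\infty$. When $\cT$ is present, $\kappa$ is smaller by $1+2s$ than the exponent $\nu+(-w_1)^++(-w_2)^+$ in \eqref{He}. If $g$ is a fixed narrow bump translated to a distant point $z$, then $\Gamma\gtrsim|z|^\nu$ on a set of volume $\sim|z|^2$ where $|y|\sim|z|$. Hence $\bC(g)\gtrsim|z|^\kappa$, and $\kappa$ cannot be lowered once it exceeds $|\nu|$.
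\end{rmk}

We turn to the anisotropic spaces. The generator of dilations $A=-i(v\cdot\nabla+\frac32)$ is self-adjoint and commutes with $\DS$. For $0\le a\le2$ define
\[
\Lambda=(1-\DS+|A|)^{1/2},\qquad\|f\|_{X^a}^2=\|f\|_{H^a}^2+\|\Lambda^af\|^2 .
\]
Let $X^{-a}$ be the dual of $X^a$, and $\|f\|_{X^a_w}=\|W_wf\|_{X^a}$. Note that $A$ counts as an operator of order two. The counterpart of $\cN$ is
\[
\cK(g)=\operatorname*{ess\,sup}_v\ \jb v^{-\gamma}\int|v-z|^\gamma\min(|v-z|,\jb z)^{2s}\,d|g|(z).
\]

\begin{thm}\label{T2}
Assume \eqref{idx} and $w_1+w_2=\gamma$. Let $\bC_X(g)$ be the best constant in
\[
|\jb{Q(g,h),f}|\le\bC_X(g)\|h\|_{X^a_{w_1}}\|f\|_{X^b_{w_2}} .
\]
Then, for $p$ as in Corollary \ref{C1},
\begin{equation}\label{CX}
\bC_X(g)\ls\cK(g)+\cM(g)+\cT(g)\ls\|g\|_{L^1_{\max(\nu,2s,-\gamma)}}+\|g\|_{L^p_{-\gamma}}+\cT(g).
\end{equation}
If $g\ge0$, $\nu\ge0$, $a<a_*$ and $\ow<w_*$, then $\bC_X(g)\sim\|g\|_{L^1_{\max(\nu,2s)}}$.
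\end{thm}

For the lower bound we use the hypothesis of \cite{GS}. It follows from the usual mass, energy and entropy bounds, and it also holds for three non-collinear point masses:

\smallskip
{\bf (L)} $g\ge0$, and $g\big(\{|z|\le R_0,\ \dist(z,D)\ge d_0\}\big)\ge m_0$ for every line $D$, where $R_0,d_0,m_0>0$.

\begin{thm}\label{T3}
Assume {\bf (L)}. For $f\in C_c^\infty$ and some $c=c(R_0,d_0,m_0)>0$,
\begin{equation}\label{two}
c\|f\|_{X^s_{\gamma/2}}^2\le\cE_g(f)+\|f\|^2_{L^2_{\gamma/2}}\ls(1+\cK(g))\|f\|_{X^s_{\gamma/2}}^2 .
\end{equation}
If also $g\in L^1_{|\gamma|}\cap L^p_{|\gamma|}$ with $p\ge1$ and $p>3/(3+\nu)$, then
\begin{equation}\label{coer}
\jb{-Q(g,f),f}\ge\tfrac c4\|f\|_{X^s_{\gamma/2}}^2-C\|f\|^2_{L^2_{\gamma/2}},
\end{equation}
where $C$ depends on $c$ and on these two norms of $g$.
\end{thm}

\begin{rmk}
No norm $L^2_{\gamma/2+s}$ appears in either theorem. By interpolation, $\||A|^{a/2}F\|\ls\|F\|_{H^{a/2}_{a/2}}\ls\|F\|_{H^a}+\|F\|_{L^2_a}$. Thus the dilation term is invisible for the linearized operator, whose energy contains that weight. For $Q(g,\cdot)$ it is essential. Take $\gamma=0$, $0\le g\in C_c^\infty$ nonzero, $\chi\in C_c^\infty(\R)$ and $F=\chi(|v|-R)$ with $R\to\infty$. Then \eqref{two} gives $\cE_g(F)\sim R^s\|F\|^2$. The lower bounds of \cite{GS,He} are at most $C\|F\|^2$, while $\|F\|_{L^2_s}^2\sim R^{2s}\|F\|^2$.
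\end{rmk}

The last theorem shows that the spaces $X^a_w$ are optimal for every $a$.

\begin{thm}\label{T4}
Let $a\in[0,2s]$, $w\in\R$ and $(w_1,w_2)=(w,\gamma-w)$. Let $g\ge0$ be a nonzero function in $L^1_k\cap L^p_{-\gamma}$, where $k\ge\max(\nu,2s,-\gamma)$, $k>\kappa$, $1\le p<\infty$ and $p>p_*$. Then for all large $\lambda$
\[
\lambda\jb v^\gamma-Q(g,\cdot):\ X^a_w\longrightarrow X^{a-2s}_{w-\gamma}
\]
is an isomorphism. In particular, with constants depending on $g$,
\[
\|Q(g,h)\|_{L^2_{w-\gamma}}+\|h\|_{L^2_w}\sim\|h\|_{H^{2s}_w}+\|(-\DS)^sW_wh\|+\||A|^sW_wh\| .
\]
\end{thm}

\subsection{The strategy}
We never decompose $g$ in frequency. For a fixed partner $z$, a collision acts as a spherical mean about $z$ followed by a dilation. This is the geometry behind the decomposition in \cite{He}, where the dilation is estimated as an error. We keep both parts and diagonalize their product by spherical harmonics and the Mellin transform. A weighted Hardy inequality then bounds the contribution of $z$ by square functions that do not depend on $z$. The Cauchy--Schwarz inequality in $z$ produces exactly the potential $|\cdot|^\nu*|g|$. Coercivity comes from composing rotations about three partners, an idea related to the chaining of jumps in \cite{GS,IS}. The dyadic decomposition in $v$ is that of \cite{He}.

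\subsection{Organization of the paper}
Section 2 proves Theorem \ref{T1} and its corollary. Section 3 proves Theorems \ref{T2} and \ref{T3}, and Section 4 proves Theorem \ref{T4}. Section 5, which is independent of the others, contains the facts on function spaces.

\section{The best constant in weighted Sobolev spaces}

Fix a smooth radial nonincreasing $\psi$ equal to $1$ on $|v|\le1$ and to $0$ on $|v|\ge2$. Put $\varphi=\psi-\psi(2\,\cdot)$. Fix a smooth $\tilde\varphi$ equal to $1$ on $\frac14\le|v|\le4$ and supported in $\frac18\le|v|\le8$, and let $\tilde\varphi_r=\tilde\varphi(\cdot/r)$. The letters $r,\rho,R$ denote powers of $2$, with $\rho,R\ge1$. We set $f_1=\psi f$ and $f_R=\varphi(\cdot/R)f$ for $R\ge2$.

\subsection{One collision partner}
Let $\phi=\theta/2\in(0,\pi/4]$ and $\mathsf c=\cos\phi$. The vector $v'-z$ has length $\mathsf c|u|$ and makes the angle $\phi$ with $u$. Let $M_\phi F(u)$ be the mean of $F$ over the circle of points of length $|u|$ at angle $\phi$ from $u$. The operator $M_\phi$ is symmetric. By the Funk--Hecke formula it acts on spherical harmonics of degree $l$ as multiplication by the Legendre polynomial $P_l(\mathsf c)$.

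Put $\beta_+=4\pi\sin2\phi\,\mathsf b(\cos2\phi)$ and $\beta_-=\mathsf c^{-3-\gamma}\beta_+$. Both are comparable to $\phi^{-1-2s}$. Define
\[
L^\pm F(u)=\int_0^{\pi/4}\beta_\pm\big[M_\phi F(\mathsf c^{\pm1}u)-F(u)\big]d\phi,\qquad
\cB^\pm(h,f)=\int dg(z)\int|u|^\gamma\,T_zh\;L^\pm T_zf\,du .
\]
The circle in $M_\phi F(\mathsf c^{\pm1}u)$ has center $\mathsf c^2u$ or $u$. Hence Taylor's formula gives
\begin{equation}\label{taylor}
|M_\phi F(\mathsf c^{\pm1}u)-F(u)|\ls\phi^2\sup_{|u|/2\le|y|\le2|u|}\big(|u||\nabla F(y)|+|u|^2|\nabla^2F(y)|\big).
\end{equation}
So $|L^\pm T_zf|\le C_f\jb u^{2s}$, and the integrals converge. The substitution $u\mapsto u/\mathsf c$ yields the cancellation lemma of \cite{ADVW} and the dual formulation of \cite{GS} in the form
\begin{gather}
\jb{Q(g,h),f}=\cB^+(h,f)=\cB^-(f,h)+c_\gamma\int V_ghf,\label{dual}\\
\cE_g(f)=-2\jb{Q(g,f),f}+c_\gamma\int V_gf^2=-\cB^+(f,f)-\cB^-(f,f),\label{Eid}
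\end{gather}
for real $f$, where $c_\gamma=\int(\beta_--\beta_+)\,d\phi\in(0,\infty)$.

\begin{lem}\label{symbol}
For $H,F\in C_c^\infty(\R^3\setminus\{0\})$, $w\in\R$ and $a,b$ as in \eqref{idx},
\[
\big|\jb{H,|u|^wL^\pm(|u|^{-w}F)}\big|\ls\|\Lambda^aH\|\,\|\Lambda^bF\| .
\]
\end{lem}
\begin{proof}
We have $e^{itA}F=e^{3t/2}F(e^t\cdot)$. In the joint spectral representation $A=\tau$, $-\DS=l(l+1)$, the operator in question is therefore multiplication by
\[
\int_0^{\pi/4}\beta_\pm\big[\mathsf c^{\pm(i\tau-w-3/2)}P_l(\mathsf c)-1\big]d\phi .
\]
Since $|P_l|\le1$ and $|P_l'|\le l(l+1)/2$ on $[-1,1]$, the bracket is $O(\min(1,\phi^2\mu))$ with $\mu=1+l(l+1)+|\tau|$. So the integral is $O(\mu^s)$.
\end{proof}

\subsection{Equal weights}
Let $z\mapsto r_z$ be measurable, with each $r_z\ge1$ a power of $2$ or $\infty$. Let $\cB^\pm_\flat$ be $\cB^\pm$ with the extra factor $\psi(u/r_z)$. Thus $\cB^\pm_\flat=\cB^\pm$ if $r_z\equiv\infty$.

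\begin{prop}\label{equal}
Assume \eqref{idx} and $2a<\nu+3$. If
$P(v):=\int_{|v-z|\le8r_z}|v-z|^\nu d|g|(z)\le N\jb v^\ell$ a.e., then
\[
|\cB^\pm_\flat(h,f)|\ls N\|h\|_{H^a_{\ell/2}}\|f\|_{H^b_{\ell/2}} .
\]
\end{prop}
\begin{proof}
The operators $L^\pm$ annihilate constants. On the support of $\varphi$, $L^\pm F$ depends only on the values of $F$ where $\tilde\varphi=1$. By Lemmas \ref{symbol} and \ref{scale}(ii), for every constant $c$,
\[
\Big|\int|u|^\gamma\varphi\,H\,L^\pm F\,du\Big|\ls\|\tilde\varphi H\|_{H^a}\|\tilde\varphi(F-c)\|_{H^b}.
\]
Let $[F]_{a,r}=\|(r^{-2}-\Delta)^{a/2}F\|$. Since $L^\pm$ commutes with dilations, rescaling gives
\[
\Big|\int|u|^\gamma\varphi(u/r)H\,L^\pm F\,du\Big|\ls r^{\nu}[\tilde\varphi_rH]_{a,r}\inf_c[\tilde\varphi_r(F-c)]_{b,r}.
\]
Take $H=T_zh$, $F=T_zf$ and sum over $r\le r_z$. Lemma \ref{hardy} applies, because $2a<\nu+3$ and $2b\le4s<\nu+5$. It bounds the contribution of $z$ by a constant times
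\[
\Big(\int_{|v-z|\le8r_z}|v-z|^\nu(G_ah)^2dv\Big)^{1/2}\Big(\int_{|v-z|\le8r_z}|v-z|^\nu(G_bf)^2dv\Big)^{1/2}.
\]
The square functions $G_ah$ and $G_bf$ do not depend on $z$. The Cauchy--Schwarz inequality with respect to $|g|$ now gives
\[
|\cB^\pm_\flat(h,f)|^2\ls\int P\,(G_ah)^2\int P\,(G_bf)^2,
\]
and \eqref{Gnorm} finishes the proof.
\end{proof}

\subsection{Distant shells}
Call a pair $(\rho,R)$ \emph{distant} if $\max(R/\rho,\rho/R)\ge2^8$, and \emph{close} otherwise. We use Carleman's description of the collision. Set
\begin{align*}
\Sigma^+_{x,z}&=\{y:(y-x)\cdot(y-z)=0,\ |y-x|\le|y-z|\},\\
\Sigma^-_{x,z}&=\{y:(y-x)\cdot(x-z)=0,\ |y-x|\le|x-z|\}.
\end{align*}
These are the sets swept out by the circles in $L^\pm$, and $y\in\Sigma^\pm_{x,z}$ if and only if $x\in\Sigma^\mp_{y,z}$. On them $|x-y|\sim|x-z|\phi$ and $dS(y)\sim|x-z|^2\phi\,d\phi\,d\alpha$, where $\alpha$ is the azimuth. Hence, for $g,H,F\ge0$ with $H,F$ of disjoint supports,
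\begin{equation}\label{carl}
\cB^\mp(F,H)=\cB^\pm(H,F)\sim\int dg(z)\int H(x)|x-z|^\nu\int_{\Sigma^\pm_{x,z}}\frac{F(y)}{|x-y|^{2+2s}}\,dS(y)\,dx .
\end{equation}

We need two geometric facts. First, a ball of radius $t$ contains an area $\ls t^2$ of $\Sigma^\pm_{x,z}$. It contains an area $\gtrsim t^2$ if it is centered on $\Sigma^\pm_{x,z}$ and $t\le|x-z|$. Second, for $z\ne0,x$,
\begin{equation}\label{haus}
\text{the Hausdorff distance between $\Sigma^\pm_{x,z}$ and $\Sigma^\pm_{0,z}$ is at most $\sqrt2\,|x|$.}
\end{equation}
Indeed, compose a dilation about $z$ with a rotation about $z$ in a plane containing $0,x,z$, so that $0$ is sent to $x$. This map sends $\Sigma^\pm_{0,z}$ onto $\Sigma^\pm_{x,z}$ and moves $y$ by at most $|x||y-z|/|z|$.

For a fixed sign, define
\[
m(R)=\int_{|z|\ge R/4}\jb z^\nu d|g|,\qquad\Gamma_t(y)=\int_{\dist(y,\Sigma^\pm_{0,z})\le t}\jb z^\nu d|g|(z).
\]
The function $\Gamma$ of the introduction is $\Gamma_1$, with the sign of $w_1-w_2$.

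\begin{lem}\label{schur}
Let $R\ge2^8\rho$. Let $H$ be supported in $|x|\le2\rho$ and $F$ in $E=\{R/2\le|y|\le2R\}$. Then
\[
|\cB^\pm(H,F)|\ls R^{-2-2s}\min\Big(\rho R\,m(R),\ \rho^{3/2}\|\Gamma_1\|_{L^2(R/4\le|y|\le4R)}\Big)\|H\|\|F\| .
\]
\end{lem}
\begin{proof}
We may assume $g,H,F\ge0$. Then $\cB^\pm(H,F)=\int H(x)F(y)\,d\Pi$ for a positive measure $\Pi$ on $\{|x|\le2\rho\}\times E$. In \eqref{carl} we have $|x-z|\ge|x-y|\ge R/2-2\rho$. Thus $|z|\ge R/4$, $|x-y|\sim R$ and $|x-z|\sim|y-z|\sim\jb z$.

By \eqref{carl}, the $x$-marginal of $\Pi$ has density $\ls R^{-2s}m(R)$. By \eqref{carl} with the roles of $x,y$ exchanged, and by \eqref{haus}, the $y$-marginal has density
\[
\ls R^{-2-2s}\rho^2\min\big(m(R),\Gamma_{3\rho}(y)\big).
\]
Schur's test gives the first bound.

For the second, let $\Theta=R^{-2-2s}\rho^2\Gamma_{3\rho}$. The Cauchy--Schwarz inequality gives
\[
\cB^\pm(H,F)^2\ls\|F\|^2\int H(x)^2\Theta(y)\,d\Pi .
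\]
Let $E'$ be the $\rho$-neighborhood of $E$. We have $\Gamma_{3\rho}(y)\le\Gamma_{4\rho}(y')$ for $|y-y'|\le\rho$. Averaging over such $y'$ and using the area bound and \eqref{haus},
\[
\int_{\Sigma^\pm_{x,z}\cap E}\Gamma_{3\rho}\,dS\ls\rho^{-1}\int_{E'}\Gamma_{4\rho}(y')\,\mathbf 1_{\dist(y',\Sigma^\pm_{0,z})\le4\rho}\,dy'.
\]
Integration against $\jb z^\nu dg$ yields
\[
\int H^2\Theta\,d\Pi\ls R^{-4-4s}\rho\,\|\Gamma_{4\rho}\|_{L^2(E')}^2\|H\|^2 .
\]
Finally, suppose $y'\in E'$ is within $4\rho$ of $\Sigma^\pm_{0,z}$. Then $|z|\ge\rho$, and the unit neighborhood of $\Sigma^\pm_{0,z}$ meets the ball $|y-y'|\le6\rho$ in a volume $\gtrsim\rho^2$. So $\Gamma_{4\rho}\ls\rho^{-2}\,\Gamma_1*\mathbf 1_{|y|\le6\rho}$ on $E'$. Young's inequality gives $\|\Gamma_{4\rho}\|_{L^2(E')}\ls\rho\|\Gamma_1\|_{L^2(R/4\le|y|\le4R)}$.
\end{proof}

\begin{lem}\label{far}
Let $w_1,w_2\in\R$, and suppose that $m(R)\le N\min(1,R^\ell)$ for $R\ge2^8$. Then
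\[
\sum_{\rm distant}|\jb{Q(g,h_\rho),f_R}|\ls\big(N+\cT(g)\big)\|h\|_{L^2_{w_1}}\|f\|_{L^2_{w_2}} .
\]
If $\ow>\frac32$, then $\cT$ may be replaced by $\cS$.
\end{lem}
\begin{proof}
By \eqref{dual}, each term has the form treated in Lemma \ref{schur}. The sign is $+$ when $h$ lives on the smaller shell and $-$ when $f$ does. Consider one of these two families. Let $w\in\{w_1,w_2\}$ be the weight attached to the smaller shell $\rho$, and let $w'=\ell-w$. For the first claim it suffices to sum
\[
\rho^{1-w}R^{-1-2s-w'}m(R)
\]
over $R\ge2^8\rho$. If $w<w_*$, this is at most $N\rho^{1-w}R^{w-w_*}$, and the sum is $\ls N\sum_\rho\rho^{1-w_*}\ls N$. If $w\ge w_*$, then $w=\ow>1$ and $w'=\uw\le-1-2s$. The sum is then
\[
\ls\int\jb z^\nu\sum_{R\le4|z|}R^{-1-2s-\uw}\,d|g|\ls\cT(g).
\]
If moreover $w>\frac32$, we use the second bound of Lemma \ref{schur} instead. We sum $\rho^{3/2-w}$ over $\rho$ and apply the Cauchy--Schwarz inequality in $R$. This gives $\cS(g)$.
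\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{pf1}
{\it Step 1: upper bounds.}
If $|v|\le R/8$, $|z|\ge R/4$ and $R\ge2^8$, then $|v-z|\sim\jb z$. Taking $|v|\le1$ and then $|v|\sim R$, we find
\begin{equation}\label{mR}
m(R)\ls\cN(g)\min(1,R^\nu),\qquad m(R)\ls\cK(g)\min(1,R^\gamma).
\end{equation}
So Lemma \ref{far} handles the distant pairs. For the close pairs we use Proposition \ref{equal} with $r_z\equiv\infty$, followed by Lemma \ref{scale}(iii). If $2a<\nu+3$, we get
\begin{equation}\label{close}
\sum_{\rm close}|\cB^\pm(h_\rho,f_R)|\ls\cN(g)\|h\|_{H^a_{w_1}}\|f\|_{H^b_{w_2}},
\end{equation}
which completes the proof in that case.

Let $2a\ge\nu+3$. Since $\nu+3>2s$, we have $2b<\nu+3$. By \eqref{dual},
\begin{equation}\label{switch}
\sum_{\rm close}\jb{Q(g,h_\rho),f_R}=\sum_{\rm close}\cB^-(f_R,h_\rho)+c_\gamma\int V_ghf .
\end{equation}
The sum on the right is bounded by \eqref{close} with the two functions exchanged. If $a\ge a_*$, the last term is bounded by the definition of $\cM(g)$.

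It remains to bound the last term when $\frac{\nu+3}2\le a<a_*$. In this case $\nu>0$, $a>\frac32$, $b<\frac12$ and $\gamma+b>-\frac32$. The part $|u|>1$ of $V_g$ is at most $\cN(g)\jb v^\nu$ in absolute value. For the other part, put $\psi_z=\psi(\cdot-z)$. The Sobolev and Hardy inequalities give
\[
\int_{|u|\le1}|u|^\gamma|hf|\,dv\ls\|\psi_zh\|_{L^\infty}\big\||u|^{-b}\psi_zf\big\|\ls\jb z^{-\ell}\|h\|_{H^a_{w_1}}\|f\|_{H^b_{w_2}} .
\]
Since $\|g\|_{L^1_{-\nu}}\le\|g\|_{L^1_\nu}\ls\cN(g)$, both upper bounds are proved.

\smallskip
{\it Step 2: $\cN(g)\ls\bC(g)$ for $g\ge0$.}
Let $e\in\Sp$, and let $\chi\ge0$ be smooth and supported in a ball of radius $1$. Put $h_\lambda=\chi e^{i\lambda e\cdot v}$. Then
\[
|h_\lambda'-h_\lambda|^2\ge2\chi\chi'\big(1-\cos(\lambda e\cdot(v'-v))\big).
\]
Substitute $\phi=t/\lambda$. As $\lambda\to\infty$, $\lambda e\cdot(v'-v)$ tends to $t|u\wedge e|\cos\alpha$, for a suitable origin of the azimuth $\alpha$. Moreover
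\[
\int_0^\infty\int_0^{2\pi}\big(1-\cos(tx\cos\alpha)\big)\,d\alpha\,\frac{dt}{t^{1+2s}}=C x^{2s}\qquad(x\ge0).
\]
Apply \eqref{Eid} to the real and imaginary parts of $h_\lambda$. The term $\int V_g\chi^2$ does not depend on $\lambda$, so Fatou's lemma gives
\begin{equation}\label{test}
\int\chi^2P_e\ls\liminf_{\lambda\to\infty}\lambda^{-2s}|\jb{Q(g,h_\lambda),\overline{h_\lambda}}|,\qquad P_e(v)=\int_{z\ne v}|u|^\gamma|u\wedge e|^{2s}dg(z).
\end{equation}
The right side is $\ls\bC(g)\int\chi^2\jb v^\nu$. Hence $P_e\ls\bC(g)\jb v^\nu$ a.e. Summing over three orthogonal directions $e$ proves the claim.

\smallskip
{\it Step 3: $\cM(g)\ls\bC(g)$.}
If $a\ge a_*$, then $2a\geq\nu+3$. Solve \eqref{switch} for its last term. The definition of $\bC(g)$, Lemma \ref{scale}(iii) and \eqref{close} give $\cM(g)\ls\bC(g)+\cN(g)\ls\bC(g)$.

\smallskip
{\it Step 4: $\cS(g)\ls\bC(g)$.}
Fix a smooth $H\ge0$ of integral $1$, supported in $|x|\le\frac12$. Let $k\ge0$ be bounded, with compact support in $|y|\ge20$, and let $F=k*\psi(\cdot/3)$. Use the sign of $w_1-w_2$. Suppose $|y'|\ge20$, $\dist(y',\Sigma^\pm_{0,z})\le1$ and $|x|\le\frac12$. Then $|z|\ge19$, and by \eqref{haus} the ball $|y-y'|\le3$ contains an area $\gtrsim1$ of $\Sigma^\pm_{x,z}$. Thus \eqref{carl} yields
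\[
\int k\,\Gamma\,\jb y^{-2-2s}dy\ls\cB^\pm(H,F)\ls\bC(g)\|F\|_{H^2_{\uw}}\ls\bC(g)\|k\|_{L^2_{\uw}} .
\]
By duality, the part $|y|\ge20$ of $\cS(g)$ is $\ls\bC(g)$. On the remaining part we use $\Gamma\le\|g\|_{L^1_\nu}\ls\cN(g)$.\qed

\subsection{Proof of Corollary \ref{C1}}\label{pfC}
For $\nu\ge0$ we have $\cN(g)\ls\|g\|_{L^1_\nu}$. For $\nu<0$, use $\jb v^{-\nu}\ls\jb u^{-\nu}\jb z^{-\nu}$. On $|u|\le1$ apply H\"older's inequality, noting that $p>p_*\ge3/(3+\nu)$. This bounds $\cN(g)$.

The part $|u|>1$ of $W_{-\ell}V_g$ is bounded by $\cN(g)$. The other part is $\ls(|\cdot|^\gamma\mathbf 1_{|\cdot|\le1})*(W_{-\ell}|g|)$. Since $p>p_*$, Young's inequality bounds it by $\|g\|_{L^p_{-\ell}}$ in some $L^q$ with $1/q<\min(\frac12,\frac{2s}3)$. Multiplication by such a function maps $H^{2s}$ to $L^2$. By duality and interpolation it maps $H^a$ to $H^{-b}$. This bounds $\cM(g)$.\qed

\section{Lower and upper bounds in anisotropic spaces}

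\subsection{Proof of Theorem \ref{T2}}
{\it Step 1: equal weights.}
Letting $|v|\to\infty$ in the definition of $\cK$ gives $\|g\|_{L^1_{2s}}\le\cK(g)$. We claim that for $2a<\nu+3$
\begin{equation}\label{equalX}
|\cB^\pm(h,f)|\ls\cK(g)\|h\|_{X^a_{\gamma/2}}\|f\|_{X^b_{\gamma/2}} .
\end{equation}
Choose $r_z\in[8\jb z,16\jb z)$. Proposition \ref{equal}, with $\ell=\gamma$ and $N\sim\cK(g)$, bounds $\cB^\pm_\flat$. The contribution of $z$ to $\cB^\pm-\cB^\pm_\flat$ is $\jb{T_zH,|u|^{\gamma/2}L^\pm(|u|^{-\gamma/2}T_zF)}$, where
\[
H=(1-\psi(u/r_z))|u|^{\gamma/2}h,\qquad F=(1-\psi(4u/r_z))|u|^{\gamma/2}f,\qquad u=v-z .
\]
On the supports of these functions $|u|\sim\jb v$. So $H$ and $F$ are obtained from $W_{\gamma/2}h$ and $W_{\gamma/2}f$ by multipliers as in Lemma \ref{scale}(ii), uniformly in $z$. By that lemma and Lemma \ref{symbol}, the contribution is $\ls\jb z^{2s}\|h\|_{X^a_{\gamma/2}}\|f\|_{X^b_{\gamma/2}}$. Integrating in $z$ proves \eqref{equalX}.

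\smallskip
{\it Step 2: general weights.}
Repeat Step 1 of Section \ref{pf1}, using \eqref{equalX} for the close pairs and the second bound in \eqref{mR} for the distant ones. The part $|u|>1$ of $V_g$ is now at most $\cK(g)\jb v^\gamma$, and $\|g\|_{L^1_{-\gamma}}\le\|g\|_{L^1_{2s}}$ when $\nu>0$. This proves the first inequality in \eqref{CX}.

For the second, consider the integrand of $\cK$, including the factor $\jb v^{-\gamma}$. It is $\ls\jb z^{\max(\nu,2s)}$ if $|u|\ge\jb v/2$. Otherwise $\jb z\sim\jb v$ and it is $\ls\jb z^{-\gamma}|u|^\nu$. Hence $\cK(g)\ls\|g\|_{L^1_{\max(\nu,2s)}}$ for $\nu\ge0$. For $\nu<0$ we add H\"older's inequality on $|u|\le1$. The term $\cM$ is treated as in Section \ref{pfC}.

\smallskip
{\it Step 3: optimality.}
The functions $h_\lambda$ in \eqref{test} satisfy
\[
\|W_wh_\lambda\|_{X^2}\ls\lambda^2\|\jb{v\wedge e}^2W_w\chi\|+O(\lambda).
\]
Interpolation and \eqref{test} give
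\begin{equation}\label{Pe}
P_e(v)\ls\bC_X(g)\jb v^\gamma\jb{v\wedge e}^{2s}.
\end{equation}
This holds a.e., hence everywhere, because $P_e$ is lower semicontinuous. It implies $\|g\|_{L^1_\nu}\ls\cN(g)\ls\bC_X(g)$. Taking $v=te$ and $t\to\infty$, Fatou's lemma also gives $\int|z\wedge e|^{2s}dg\ls\bC_X(g)$ for every $e$. For $\nu\ge0$ these two bounds control $\|g\|_{L^1_{\max(\nu,2s)}}$.\qed

\subsection{Three collision partners}
Define
\[
\cD_z(F)=\iint\min(1,|v-z|)^{\gamma^+}\mathsf b(\cos\theta)(F'-F)^2\,d\sigma\,dv .
\]

\begin{prop}\label{three}
Let $|z_1|,|z_2|,|z_3|\le R_0$ and $|z_1-z_2|\ge d_0$. Let $z_3$ be at distance at least $d_0$ from the line through $z_1,z_2$. Then for $F\in C_c^\infty$, with a constant depending on $R_0$ and $d_0$,
\[
\|F\|_{X^s}^2\ls\sum_{i=1}^3\cD_{z_i}(F)+\|F\|^2 .
\]
\end{prop}
\begin{proof}
{\it Step 1: one partner.}
For $z=0$, the form $G\mapsto\iint\mathsf b\,(G'-G)^2d\sigma\,dv$ has the multiplier
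\[
\int\beta_+\big[1+\mathsf c^{-3}-2\mathsf c^{-3/2}\cos(\tau\log\mathsf c)P_l(\mathsf c)\big]d\phi\ \ge\ 2\int\beta_+\big[1-|\cos(\tau\log\mathsf c)||P_l(\mathsf c)|\big]d\phi .
\]
For large $|\tau|$, the interval $1\le|\tau|\phi^2\le2$ contributes $\gtrsim|\tau|^s$. Bernstein's inequality $|P_l(\cos\phi)|^2\le2/(\pi l\sin\phi)$ \cite[Theorem 7.3.3]{Sz} gives $|P_l(\mathsf c)|\le\frac12$ for $\phi\ge4/l$. So the multiplier is also $\gtrsim l^{2s}$ for large $l$. Thus the form, plus $\|G\|^2$, controls $\|\Lambda^sG\|^2$.

Let $0<\varepsilon\le1$ and $\chi=1-\psi((\cdot-z)/\varepsilon)$. Then
\[
(\chi F)'-\chi F=\chi(F'-F)+(\chi'-\chi)F',\qquad|\chi'-\chi|\ls\phi .
\]
Since $\iint\mathsf b\,\phi^2F'^2\ls\|F\|^2$, we get $\|\Lambda^sT_z(\chi F)\|^2\le C_\varepsilon(\cD_z(F)+\|F\|^2)$. Next, $\Lambda$ commutes with dilations. Rescaling and Lemma \ref{scale}(ii) therefore give $\|\Lambda^sT_z((1-\chi)F)\|\ls\|F\|+\varepsilon^s\|F\|_{H^s}$. Altogether,
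\begin{equation}\label{one}
\|\Lambda^sT_zF\|^2\le C_\varepsilon\big(\cD_z(F)+\|F\|^2\big)+C\varepsilon^{2s}\|F\|^2_{H^s}.
\end{equation}

{\it Step 2: rotations generate translations.}
For an isometry $\Psi$ let $\omega(\Psi)=\|F\circ\Psi-F\|$. This quantity is subadditive under composition and invariant under inversion. Let $O_t$ be the rotation of angle $t$ about a unit vector $n$, and $O^z_tv=z+O_t(v-z)$. On spherical harmonics of degree $l$ about $z$, we have $\omega(O^z_t)\le\min(2,l|t|)\|F\|$. Hence
\[
\int_0^1\omega(O_t^z)^2\frac{dt}{t^{1+2s}}\ls\|\Lambda^sT_zF\|^2 .
\]
Let $j\in\{2,3\}$ and $y_j=z_j-z_1$. The map $O^{z_1}_tO^{z_j}_{-t}$ is the translation by $(O_t-1)y_j$. So the translation by $(O_t-O_{-t})y_j=2\sin t\;n\wedge y_j$ has $\omega\le2\omega(O_t^{z_1})+2\omega(O_t^{z_j})$. Plancherel's theorem gives
\[
\int|n\cdot(y_j\wedge\xi)|^{2s}|\hat F(\xi)|^2d\xi\ls\sum_i\|\Lambda^sT_{z_i}F\|^2 .
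\]
Let $n$ run over a basis, and use $|y_2\wedge\xi|+|y_3\wedge\xi|\gtrsim|\xi|$. We obtain $\|F\|_{H^s}^2\ls\sum_i\|\Lambda^sT_{z_i}F\|^2$.

For small $\varepsilon$, the last term of \eqref{one} can now be absorbed. We conclude with $\|F\|_{X^s}\ls\|T_{z_1}F\|_{X^s}$, from Lemma \ref{scale}(ii).
\end{proof}

Assume {\bf (L)} and let $\Theta\ge0$ be measurable. We can choose $z_1,z_2,z_3$ successively, satisfying the hypotheses of Proposition \ref{three}, so that
\begin{equation}\label{choose}
\Theta(z_i)\le m_0^{-1}\int_{|z|\le R_0}\Theta\,dg .
\end{equation}
Indeed, at each stage the admissible points contain a set of mass at least $m_0$. On that set $\Theta$ is somewhere at most its average.

\subsection{Proof of Theorem \ref{T3}}
The upper bound in \eqref{two} follows from \eqref{Eid} and \eqref{equalX}.

For the lower bound, let $W=W_{\gamma/2}$, $F=Wf$ and $|z|\le R_0$. Then $F'-F=W(f'-f)+(W'-W)f'$. Moreover $|W'-W|\ls\phi W'$ and $\min(1,|u|)^{\gamma^+}W^2\ls|u|^\gamma$. Hence
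\[
\cD_z(F)\ls\cE_{\delta_z}(f)+\|F\|^2 .
\]
Apply \eqref{choose} with $\Theta(z)=\cE_{\delta_z}(f)$, and then Proposition \ref{three}. This proves \eqref{two}.

For \eqref{coer}, note that $W_{-\gamma}V_g\ls\|g\|_{L^1_{|\gamma|}}+(|\cdot|^\gamma\mathbf 1_{|\cdot|\le1})*(W_{|\gamma|}g)$. By Young's inequality, the last term lies in $L^q$ for some $q>3/(2s)$. Therefore
\[
\int V_gf^2\le C\|F\|^2_{H^{3/(2q)}}\le\varepsilon\|F\|_{H^s}^2+C_\varepsilon\|F\|^2 ,
\]
and \eqref{Eid} gives the result.\qed

\section{The exact domain: proof of Theorem \ref{T4}}

Let $\omega_i=W_{-w_i}$ and $\sT_gF=-\omega_2Q(g,\omega_1F)$. We must show that $\sT_g+\lambda:X^a\to X^{a-2s}$ is invertible. By Theorem \ref{T2} and density, for all $a\in[0,2s]$ and also for signed $g$,
\begin{equation}\label{Tg}
\|\sT_g\|_{X^a\to X^{a-2s}}\ls\|g\|_{L^1_k}+\|g\|_{L^p_{-\gamma}} .
\end{equation}
In Steps 1--3 we assume that $g\in C_c^\infty$ satisfies {\bf (L)}. The constants $c_0,C_0$ may depend on $R_0,d_0,m_0$, but not otherwise on $g$. The constants $C_g$ may depend on $g$, but not on $\lambda$.

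\smallskip
{\it Step 1: G\aa rding's inequality.}
For real $F\in C_c^\infty$ we have the pointwise identity
\[
-2\omega_1F(\omega_2'F'-\omega_2F)=\omega_1\omega_2'(F'-F)^2-\omega_1\big((\omega_2F^2)'-\omega_2F^2\big)-\omega_1F^2(\omega_2'-\omega_2).
\]
Integrate it against $|u|^\gamma\mathsf b\,d\sigma\,dv\,dg$. The left side gives $2\jb{\sT_gF,F}$. By \eqref{dual}, the last two terms give
\[
-\cB^-(\omega_2F^2,\omega_1)-c_\gamma\int V_gW_{-\gamma}F^2-\cB^+(\omega_1F^2,\omega_2).
\]
This is at most $C_g\|F\|^2$ in absolute value. Indeed $V_g\le C_gW_\gamma$, and \eqref{taylor} gives $|L^\pm T_z\omega_i|\le C_gT_z\omega_i$ for $z$ in the support of $g$.

The first term is nonnegative, and $|u|^\gamma\omega_1\omega_2'\gtrsim\min(1,|u|)^{\gamma^+}$ for $|z|\le R_0$. Proposition \ref{three} and \eqref{choose} therefore give, for $\lambda\ge C_g$,
\begin{equation}\label{gard}
\jb{(\sT_g+\lambda)F,F}\ge c_0\|F\|_{X^s}^2+\tfrac\lambda2\|F\|^2 .
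\end{equation}
This extends to $F\in X^s$. By the Lax--Milgram theorem, $\sT_g+\lambda:X^s\to X^{-s}$ has an inverse of norm at most $1/c_0$.

\smallskip
{\it Step 2: covariance.}
Let $U_t$, $0<t\le1$, be one of the seven families in Lemma \ref{diff}. Then $U_tF=\varrho^{3/2}F\circ\Psi$, where $\Psi$ is a similarity of ratio $\varrho=1+O(t)$. Changing variables in $v$ and $z$ gives
\[
U_t^{-1}\sT_gU_t=\varrho^{-3-\gamma}\,n_2\,\sT_{g\circ\Psi^{-1}}\,n_1,\qquad n_i=(\omega_i\circ\Psi^{-1})/\omega_i .
\]
In the notation of Lemma \ref{scale}, $[n_i-1]\ls t$. Also $g\circ\Psi^{-1}-g$ is $O(t)$ in $L^1_k\cap L^p_{-\gamma}$. Hence \eqref{Tg} yields
\begin{equation}\label{comm}
\|\sT_gU_t-U_t\sT_g\|_{X^s\to X^{-s}}\le C_gt .
\end{equation}

{\it Step 3: regularity.}
We use Nirenberg's method of differences. Let $a=s+\vartheta$ with $0<\vartheta\le s$, and let $G\in X^{\vartheta-s}$. Let $F\in X^s$ solve $(\sT_g+\lambda)F=G$. Applying \eqref{gard} to $(U_t-1)F$ and using \eqref{comm},
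\[
c_0\|(U_t-1)F\|_{X^s}\le\|(U_t-1)G\|_{X^{-s}}+C_gt\|F\|_{X^s}.
\]
Square this and integrate against $t^{-1-2\vartheta}dt$. Since $\vartheta<1$, Lemma \ref{diff} gives $F\in X^a$ and
\[
\|F\|_{X^a}\le C_0\|G\|_{X^{a-2s}}+C_g\|F\|_{X^s}.
\]
By interpolation we may replace $\|F\|_{X^s}$ by $\|F\|$, after changing the constants. By \eqref{gard}, $\|F\|\le C_0\lambda^{-1/2}\|G\|_{X^{-s}}$. So for $\lambda\ge C_g$,
\begin{equation}\label{inv}
\|(\sT_g+\lambda)^{-1}\|_{X^{a-2s}\to X^a}\le C_0 .
\end{equation}
The transpose of $\sT_g$ also satisfies \eqref{Tg}, \eqref{gard} and \eqref{comm}, so the same argument applies to it. By duality, $\sT_g+\lambda$ is invertible and \eqref{inv} holds for $0\le a<s$ as well.

\smallskip
{\it Step 4: general $g$.}
By absolute continuity of the integral, $g$ satisfies {\bf (L)} for some $R_0,d_0,m_0$. Approximate $g$ in $L^1_k\cap L^p_{-\gamma}$ by nonnegative $g_n\in C_c^\infty$. For large $n$ these satisfy {\bf (L)} with $m_0/2$, so \eqref{inv} holds for them with one constant $C_0$. By \eqref{Tg} we can fix $n$ such that $\|\sT_{g-g_n}\|\le1/(2C_0)$. A Neumann series inverts $\sT_g+\lambda$ for all $\lambda\ge C_{g_n}$. The last assertion of the theorem is the case $a=2s$.\qed

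\section{Toolbox: the scale $X^a$ and a Hardy inequality}

\subsection{The scale $X^a$}
Let $\Omega=v\wedge\nabla$, so that $\DS=\sum_i\Omega_i^2$. Put $[n]=\max_{|\alpha|\le2}\|\jb v^{|\alpha|}\partial^\alpha n\|_{L^\infty}$. For the operators $\nabla$ and $\Omega$ alone, results of the following type are in \cite[Section 5]{He}.

\begin{lem}\label{scale}
\begin{enumerate}
\item[(i)] For $0<a<2$, $X^a=(L^2,X^2)_{a/2,2}$. Hence $(X^a)_{|a|\le2}$ is, up to equivalent norms, the Hilbert scale of a positive self-adjoint operator. The space $C_c^\infty$ is dense in each $X^a$.
\item[(ii)] For $0\le a\le2$ and $\chi\in C_c^\infty$,
\[
\|T_zf\|_{X^a}\ls\jb z^a\|f\|_{X^a},\qquad\|nf\|_{X^a}\ls[n]\|f\|_{X^a},\qquad\|\chi f\|_{X^a}\le C_\chi\|f\|_{H^a}.
\]
\item[(iii)] For $Z=H$ or $X$, $0\le a\le 2$ and $w,w'\in\R$, $\ \sum_RR^{2(w-w')}\|f_R\|^2_{Z^a_{w'}}\ls\|f\|^2_{Z^a_w}$.
\end{enumerate}
\end{lem}
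\begin{proof}
(i) The interpolation space is contained in $(L^2,H^2)_{a/2,2}\cap(L^2,D(\Lambda^2))_{a/2,2}=X^a$. For the converse, let $0<t\le1$ and set
\[
E_t=e^{t\Delta}e^{t\DS},\qquad f^t=\frac1t\int_0^te^{i\tau A}E_tf\,d\tau,\qquad d(t)=\sum_{J\in\{-\Delta,\,-\DS,\,|A|\}}\|\min(1,tJ)f\| .
\]
Since $\Delta$ and $\DS$ commute,
\[
\|f-E_tf\|+t\|\Delta E_tf\|+t\|\DS E_tf\|\ls d(t).
\]
For $0\le\tau\le t$ it follows that
\[
\|(e^{i\tau A}-1)E_tf\|\le2\|f-E_tf\|+\|(e^{i\tau A}-1)f\|\ls d(t).
\]
Now $itAf^t=(e^{itA}-1)E_tf$ and $\Delta e^{i\tau A}=e^{2\tau}e^{i\tau A}\Delta$. Therefore $\|f-f^t\|+t\|f^t\|_{X^2}\ls t\|f\|+d(t)$. By the spectral theorem, $\int_0^1d(t)^2t^{-1-a}dt\ls\|f\|_{X^a}^2$. This proves the reverse inclusion.

For density it suffices to treat $X^2$. Radial cutoffs converge in $X^2$, and for functions with a fixed compact support the $X^2$ and $H^2$ norms are equivalent. So we may mollify.

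(ii), (iii) By (i) it suffices to take $a=0$ or $a=2$, and the first case is clear. We have
\[
\|f\|_{X^2}\sim\|f\|_{H^2}+\|\DS f\|+\|v\cdot\nabla f\| .
\]
This norm controls $\|\Omega f\|$. It also controls the mixed derivatives, because $\sum_{i,j}\|\partial_j\Omega_if\|^2=\jb{\Delta f,\DS f}$. Conjugation by $T_z$ replaces $\Omega$ by $\Omega-z\wedge\nabla$ and $v\cdot\nabla$ by $(v-z)\cdot\nabla$. This gives the first bound in (ii). The others follow from Leibniz's rule. For (iii) we also use the bounded overlap of the shells.
\end{proof}

\begin{lem}\label{diff}
Let $U_t$ range over $e^{t\partial_i}$, $e^{t\Omega_i}$ $(i=1,2,3)$ and $e^{it^2A}$. For $0<t\le1$, the operators $U_t^{\pm1}$ are uniformly bounded on every $X^a$. For $0<\vartheta\le s$,
\begin{gather*}
\|F\|^2_{X^{s+\vartheta}}\ls\|F\|_{X^s}^2+\sum_U\int_0^1\|(U_t-1)F\|^2_{X^s}\frac{dt}{t^{1+2\vartheta}},\\
\int_0^1\|(U_t-1)G\|^2_{X^{-s}}\frac{dt}{t^{1+2\vartheta}}\ls\|G\|^2_{X^{\vartheta-s}} .
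\end{gather*}
\end{lem}
\begin{proof}
Uniform boundedness holds on $L^2$ and $X^2$, hence on the whole scale.

For the first inequality we use the spectral theorem. Together with $\|H\|^2$, the integrals $\int_0^1\|(U_t-1)H\|^2t^{-1-2\vartheta}dt$ control $\||\partial_i|^\vartheta H\|^2$, $\||\Omega_i|^\vartheta H\|^2$ and $\||A|^{\vartheta/2}H\|^2$ respectively. On spherical harmonics of degree $l\ge1$ we have $|\Omega_i|^{2\vartheta}\ge(l(l+1))^{\vartheta-1}|\Omega_i|^2$. Hence $\sum_i|\Omega_i|^{2\vartheta}\ge(-\DS)^\vartheta$. Now take $H=\jb D^sF$, $(-\DS)^{s/2}F$ and $|A|^{s/2}F$ respectively. In each case the operator applied to $F$ commutes with $U_t$, and the inequality follows.

Next, $\|(U_t^{\pm1}-1)H\|\ls t\|H\|_{X^1}$. For dilations this follows from $|e^{it^2\tau}-1|\le2t|\tau|^{1/2}$. By duality and interpolation, $U_t-1$ has norm $\ls t$ from $X^{1-s}$ to $X^{-s}$. Thus $\|(U_t-1)G\|_{X^{-s}}$ is bounded by a multiple of the $K$-functional of $G$ for the couple $(X^{-s},X^{1-s})$. Since $(X^{-s},X^{1-s})_{\vartheta,2}=X^{\vartheta-s}$, the second inequality follows.
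\end{proof}

\subsection{A Hardy inequality for square functions}
Fix $\ell\in\R$. Let $f^{(0)}=\psi(D)f$ and $f^{(j)}=\varphi(2^{-j}D)f$ for $j\ge1$. Define
\[
F_j^2=k_j*|f^{(j)}|^2,\qquad k_j(v)=2^{3j}\jb{2^jv}^{-4-|\ell|},\qquad(G_af)^2=|f|^2+\sum_{j\ge0}4^{ja}F_j^2 .
\]
The map $G_a$ commutes with translations. Each $f^{(j)}$ is reproduced by convolution with a Schwartz function at scale $2^{-j}$. Hence
\begin{equation}\label{Fj}
|\partial^\alpha f^{(j)}|\ls2^{j|\alpha|}F_j,\qquad\text{and}\qquad F_j(v)\sim F_j(\tilde v)\ \text{ if }|v-\tilde v|\le8\cdot2^{-j}.
\end{equation}
Moreover $k_j*W_\ell\ls W_\ell$. The standard equivalence $\sum_j4^{ja}\|f^{(j)}\|_{L^2_w}^2\sim\|f\|^2_{H^a_w}$ \cite[Section 4.2]{ET} then gives
\begin{equation}\label{Gnorm}
\int\jb v^\ell(G_af)^2dv\ls\|f\|^2_{H^a_{\ell/2}}\qquad(a\ge0).
\end{equation}
Recall that $[F]_{a,r}=\|(r^{-2}-\Delta)^{a/2}F\|$ and that $\nu>-3$.

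\begin{lem}\label{hardy}
Let $0\le a<2$ and $1\le r_0\le\infty$. If $2a<\nu+5$, there are constants $c_r$ such that
\[
\sum_{r\le r_0}r^\nu[\tilde\varphi_r(f-c_r)]_{a,r}^2\ls\int_{|u|\le8r_0}|u|^\nu(G_af)^2du .
\]
If $2a<\nu+3$, one may take $c_r=0$.
\end{lem}
\begin{proof}
For $a=0$ the claim is immediate with $c_r=0$. Let $a>0$. Put $\epsilon=0$ if $2a<\nu+3$ and $\epsilon=1$ otherwise. Take $c_r=\epsilon\sum_{2^jr\le1}f^{(j)}(0)$, and split $f-c_r$ according to whether $2^jr>1$ or $2^jr\le1$.

{\it High frequencies.} Since $0<a<2$,
\[
\sum_{2^jr>1}4^{-ja}(1+2^{-4j}|\xi|^4)^{-1}\ls(r^{-2}+|\xi|^2)^{-a}.
\]
Apply the Cauchy--Schwarz inequality to the Fourier transforms of $e_j=\tilde\varphi_rf^{(j)}$, and use \eqref{Fj}. This gives
\[
\Big[\sum_{2^jr>1}e_j\Big]_{a,r}^2\ls\sum_{2^jr>1}4^{ja}\big(\|e_j\|^2+2^{-4j}\|\Delta e_j\|^2\big)\ls\int_{r/8\le|u|\le8r}(G_af)^2du .
\]
Multiplying by $r^\nu$ and summing over $r\le r_0$ gives the required bound.

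{\it Low frequencies.} If $2^jr\le1$, then \eqref{Fj} and $[\,\cdot\,]_{a,r}\le r^{2-a}[\,\cdot\,]_{2,r}$ give
\[
r^{\nu/2}\big[\tilde\varphi_r(f^{(j)}-\epsilon f^{(j)}(0))\big]_{a,r}\ls(2^jr)^{\epsilon+\mu}\,2^{-j\mu}F_j(0),\qquad\mu=\tfrac{\nu+3}2-a .
\]
By hypothesis $\epsilon+\mu>0$. Young's inequality for sequences, followed by \eqref{Fj}, bounds the total contribution by a constant times
\[
\sum_j4^{-j\mu}F_j(0)^2\sim\sum_j4^{ja}\int_{|u|\le2^{-j}}|u|^\nu F_j^2\,du\le\int_{|u|\le1}|u|^\nu(G_af)^2du .\qedhere
\]
\end{proof}

\section{Conclusions and perspectives}
For nonnegative $g$ we have found the norm of $Q(g,\cdot)$ between weighted Sobolev spaces, and the scale of spaces on which it is elliptic. The following points are not settled here.
\begin{enumerate}
\item In the range $w_*\le\ow\le\frac32$, which does not occur for inverse power laws, Theorem \ref{T1} gives an upper and a lower bound that need not agree.
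\item In Theorem \ref{T2} the dependence on $g$ is proved optimal only for $\nu\ge0$, $a<a_*$ and $\ow<w_*$. For $\nu<0$ our necessary condition \eqref{Pe} is weaker than $\cK(g)<\infty$.
\item For signed $g$ we estimate in terms of $|g|$. We do not use cancellations in $g$, as \cite{DS,DGJ} do.
\item We have not tracked the constants in the grazing limit, and we do not treat the Landau operator.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{ADVW} R. Alexandre, L. Desvillettes, C. Villani and B. Wennberg, Entropy dissipation and long-range interactions, \emph{Arch. Ration. Mech. Anal.} 152 (2000), 327--355.
\bibitem{AHL} R. Alexandre, F. H\'erau and W.-X. Li, Global hypoelliptic and symbolic estimates for the linearized Boltzmann operator without angular cutoff, \emph{J. Math. Pures Appl.} 126 (2019), 1--71.
\bibitem{AMUXY1} R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu and T. Yang, Regularizing effect and local existence for the non-cutoff Boltzmann equation, \emph{Arch. Ration. Mech. Anal.} 198 (2010), 39--123.
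\bibitem{AMUXY2} R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu and T. Yang, The Boltzmann equation without angular cutoff in the whole space: III, Qualitative properties of solutions, arXiv:1008.3442.
\bibitem{DS} D. Deng and S. Sakamoto, Uniqueness and zeroth-order analysis of weak solutions to the non-cutoff Boltzmann equation, arXiv:2602.15601.
\bibitem{DGJ} T. Dong, S. Guo and J. Ji, Uniqueness for the spatially homogeneous Boltzmann equation in critical Sobolev spaces, arXiv:2608.22579.
\bibitem{ET} D. E. Edmunds and H. Triebel, \emph{Function Spaces, Entropy Numbers, Differential Operators}, Cambridge University Press, 1996.
\bibitem{GS} P. T. Gressman and R. M. Strain, Sharp anisotropic estimates for the Boltzmann collision operator and its entropy production, \emph{Adv. Math.} 227 (2011), 2349--2384.
\bibitem{He} L.-B. He, Sharp bounds for Boltzmann and Landau collision operators, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 51 (2018), 1253--1341; arXiv:1604.06981.
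\bibitem{IS} C. Imbert and L. Silvestre, The weak Harnack inequality for the Boltzmann equation without cut-off, \emph{J. Eur. Math. Soc.} 22 (2020), 507--592.
\bibitem{LMPX} N. Lerner, Y. Morimoto, K. Pravda-Starov and C.-J. Xu, Phase space analysis and functional calculus for the linearized Landau and Boltzmann operators, \emph{Kinet. Relat. Models} 6 (2013), 625--648.
\bibitem{LLX} H.-G. Li, W.-X. Li and C.-J. Xu, Local well-posedness for the Boltzmann equation with hard potentials, arXiv:2602.19148.
\bibitem{Sz} G. Szeg\H o, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.
\end{thebibliography}
\end{document}
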